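\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\kk}{\Bbbk}
\newcommand{\E}{\mathtt{E}}
\newcommand{\T}{\mathtt{T}}
\newcommand{\jw}{\tilde{\mathtt{e}}}
\newcommand{\TL}{\mathbf{TL}}
\newcommand{\Tilt}{\mathbf{Tilt}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\act}{\triangleright}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
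\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\renewcommand{\thesubsection}{\thesection\Alph{subsection}}

\begin{document}

\title[Categorified fusion rules in the mixed case]{Categorified fusion rules for all $\mathrm{SL}_2$ tilting modules in the mixed case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We split every tensor product of mixed Jones--Wenzl projectors into orthogonal primitive idempotents, over any field and for any quantum parameter, with explicit inclusions and projections in the Temperley--Lieb category. This extends the rule of Sutton--Tubbenhauer--Wedrich--Zhu for tensoring with a single strand. The formulas work digit by digit, with carries. They can be put in the symmetric form of the classical fusion rule, except in the non-semisimple cases of characteristic two, where we prove this to be impossible.
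\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $\kk$ of characteristic $p$ and a unit $q\in\kk$, and let $\ell$ be the least positive integer whose quantum number vanishes, or $\infty$. The category of $\mathrm{SL}_2$ tilting modules for $(\kk,q)$ is the additive Karoubi closure of the Temperley--Lieb category. Its indecomposable objects $\T(n)$ are the images of the \emph{mixed Jones--Wenzl projectors} $\E_n$ of \cite{STWZ23} and \cite{MS21}.

For $\ell=\infty$ these are the classical projectors, and recoupling theory starts from the formula
\begin{equation}\label{eq:classical}
\E_m\otimes\E_n=\sum_{i=0}^{\min(m,n)}\vartheta_i^{-1}\,Y_iY_i^*.
\end{equation}
Here $Y_i$ is a trivalent vertex, $*$ turns diagrams upside down, and $\vartheta_i$ is a signed ratio of quantum binomials. Sutton, Tubbenhauer, Wedrich and Zhu formulate the corresponding problem for arbitrary $(\kk,q)$: decompose $\E_m\otimes\E_n$ explicitly into primitive idempotents. Their main result on the monoidal structure, \cite[Theorem 4.8]{STWZ23}, solves it for $n=1$. We solve it for all $m$ and $n$, and for any number of tensor factors.

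In Section~\ref{sec:frob} we realize the Frobenius twist inside the Temperley--Lieb category. It is an operation $f\act g$ which replaces each strand of $f$ by $\ell$ parallel strands and encloses the result, together with $g$, between two staircases of classical projectors. Donkin's tensor product formula then becomes an equality of idempotents, $\E_{d+\ell N}=\E'_N\act\E_d$; see Proposition~\ref{prop:donkin}.

In Section~\ref{sec:mon} we first split $\E_m\otimes\E_n$ for $m,n\leq 2\ell-2$, and then assemble these splittings in the manner of long addition. The outcome is Theorem~\ref{thm:main}. For all $n_1,\dots,n_s$ it provides a combinatorially defined set of \emph{fusion tableaux} $\gamma$, weights $k(\gamma)$, and morphisms $\iota_\gamma,\pi_\gamma$, given by the product formulas \eqref{eq:row} and \eqref{eq:tableau}, such that
\begin{equation}\label{eq:intro}
\E_{n_1}\otimes\dots\otimes\E_{n_s}=\sum_\gamma\iota_\gamma\pi_\gamma,
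\qquad
\pi_\gamma\iota_{\gamma'}=\delta_{\gamma,\gamma'}\,\E_{k(\gamma)}.
\end{equation}
No linear system has to be solved, since all scalars are given in terms of quantum binomials. For two tensor factors, $\iota_\gamma$ consists of at most four local moves per digit.

If $p\neq2$, then we can arrange $\pi_\gamma=\theta_\gamma^{-1}\iota_\gamma^*$ with explicit $\theta_\gamma\in\kk^\times$, so that \eqref{eq:intro} has the same shape as \eqref{eq:classical}. Theorem~\ref{thm:two} shows that no rule of this shape exists if $p=2$ and $\ell<\infty$.

\subsection*{Background and related work}
Non-semisimple Jones--Wenzl projectors are due to Goodman--Wenzl \cite{GW93} at complex roots of unity and to Burrull--Libedinsky--Sentinelli \cite{BLS19} in characteristic $p$. Recursions for the first few of them, which are instances of the case $n=1$, appear in \cite{Moo18} and \cite{BDM19}. The general rule for $n=1$ is used in the link homology theories of \cite{QRSW26}. Iterating it splits $\E_m\otimes1_n$, but the resulting idempotents need not commute with $1_m\otimes\E_n$, so this does not split $\E_m\otimes\E_n$.

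For $n>1$ the closest result that we know is in the first appendix of the arXiv version of \cite{STWZ23}. There $\T(m)$ and $\T(n)$ are simple, and the idempotents are computed for the summands with at most two Weyl factors. Spencer \cite{Spe21} studies the cellular structure of the algebras cut out by $\E_{n_1}\otimes\dots\otimes\E_{n_s}$ without splitting this idempotent. See also \cite{MSS26} for the cell modules of the Temperley--Lieb algebra itself.

On the level of objects, decomposing tensor products one digit at a time by means of the formulas of Steinberg and Donkin is standard, see \cite{Don93}, \cite{Don98} and \cite{DH05}. Our contribution concerns the morphisms. Section~\ref{sec:frob} has two close relatives. Higgins--Tambe \cite{HT25} express Steinberg's formula by skein identities, and obtain formulas for the projectors on $\ell-1+\ell N$ strands at roots of unity. Orme\~no Bast\'ias--Ryom-Hansen \cite{OR23} use KLR algebras to embed a smaller Temperley--Lieb algebra into a larger one, and recover the projectors of \cite{BLS19} recursively for odd $p$. Finally, Proposition~\ref{prop:LL} makes explicit an instance of the principle that tensoring with a projective object splits morphisms, which is central in \cite{BEO20}.

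\subsection*{Further directions}
When summands share Weyl factors, a decomposition into primitive idempotents is not unique, and \eqref{eq:intro} is one explicit choice. It supplies the trivalent vertices for a non-semisimple recoupling theory. We do not compute the associated $6j$ symbols.

\section{Preliminaries}

This section fixes notation and lists the known results that we use.

\subsection{Quantum numbers and digits}
We put $p=\infty$ in characteristic zero. Let $[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$, and let $\qb nj$ be the corresponding quantum binomial. A subscript $\vv$ means that $q$ is replaced by a variable $\vv$. Put $p^{(0)}=1$ and $p^{(i)}=p^{i-1}\ell$ for $i>0$.

Suppose that $\ell<\infty$, and set
\[
\sigma=\ell-1,\qquad\varepsilon=-q^{\ell}\in\{\pm1\}.
\]
Then $[n]=0$ if and only if $\ell\mid n$, and $[\ell-j]=\varepsilon[j]$. This and the quantum Lucas theorem give
\begin{equation}\label{eq:lucas}
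\qb{\sigma}{j}=\varepsilon^j\quad(0\leq j\leq\sigma),
\qquad
\qb{\ell+r}{j}\neq0\iff j\leq r\text{ or }j\geq\ell\quad(0\leq r\leq\sigma,\ 0\leq j\leq\ell+r).
\end{equation}

A \emph{digit} is an integer $0\leq d\leq2\sigma$. It is \emph{small} if $d\leq\sigma$ and \emph{large} otherwise. Every $n\geq0$ has a unique \emph{normal form} $n=d+\ell N$ in which either $d<\sigma$ and $N=0$, or $\sigma\leq d\leq2\sigma$ and $N\geq0$. (These digits are the ones in Donkin's formula, and are shifted relative to those of \cite{STWZ23}.) If $\ell=\infty$, then we put $\sigma=\infty$ and regard every $n\geq0$ as a small digit.

\subsection{Diagrams and projectors}
Let $\TL$ be the $\kk$-linear Temperley--Lieb category with circle value $-[2]$, and let $\Tilt$ be its additive Karoubi closure. We write $1_n$ for the identity on $n$ strands, $\cup_i\colon0\to2i$ for $i$ nested cups, $f^*$ for the reflection of $f$ in a horizontal line, and $\cap_i=\cup_i^*$. A \emph{diagram} is a crossingless matching.

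By an \emph{object} we mean an idempotent $e=e^*$ of $\TL$, viewed in $\Tilt$. A morphism $e\to e'$ is thus an $f$ with $f=e'fe$, and the identity of $e$ is also written $1$. We say that $e$ \emph{absorbs} $e'$ if $ee'=e'e=e$. The coefficient of $1_n$ in $h\in\End_{\TL}(n)$ is denoted by $\Top(h)$. It is multiplicative and satisfies $\Top(h^*)=\Top(h)$. Let $\jw_n$ be the classical Jones--Wenzl projector over $\mathbb{Q}(\vv)$.

\begin{proposition}\label{prop:known}
The mixed Jones--Wenzl projectors $\E_n\in\End_{\TL}(n)$ have the following properties.
\begin{enumerate}
\item[(a)] $\Tilt$ is Krull--Schmidt, and its indecomposables are the images $\T(n)$ of the $\E_n$. We have $\E_n^*=\E_n$ and $\Top(\E_n)=1$, and $\E_n$ absorbs $\E_m\otimes1_{n-m}$ for $m\leq n$.
\item[(b)] Write $n+1=\sum_{i=0}^ja_ip^{(i)}$ with $0\leq a_0<\ell$, $0\leq a_i<p$ for $i>0$, and $a_j\neq0$. The Weyl factors of $\T(n)$ are the $\Delta(k)$ with $k+1$ in the set $\{a_jp^{(j)}\pm a_{j-1}p^{(j-1)}\pm\dots\pm a_0\}$, each occurring once. The character of $\Delta(k)$ is $[k+1]_\vv$.
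\item[(c)] An object is determined up to isomorphism by its character. Moreover, we have $\dim\Hom(X,X')=\sum_k(X:\Delta(k))(X':\Delta(k))$.
\item[(d)] If $r=a_ip^{(i)}$ is the lowest non-zero term in (b) and $i<j$, then each Weyl factor of $\T(n)$ occurs exactly once in $\E_{n-r}\otimes1_r$.
\item[(e)] For $n\leq\sigma$ and for $n=2\ell-1$, the projector $\E_n$ is the specialization of $\jw_n$. For $1\leq a\leq\sigma$, the projector $\E_{\sigma+a}$ is the specialization of
\[
\jw_{\sigma+a}+(-1)^a\tfrac{[\ell-a]_\vv}{[\ell]_\vv}\,\tilde D_a^*\tilde D_a,
\qquad
\tilde D_a=(1_{\sigma-a}\otimes\cap_a)(\jw_\sigma\otimes1_a).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In \cite{STWZ23}, parts (a) and (e) are Definition 3.12, Theorem 3.18 and Proposition 3.19, part (b) is Proposition 3.3, and part (d) is Lemma 4.2. Part (c) is standard tilting theory, see \cite{Don98} or \cite{AST18}, transported along \cite[Proposition 2.13]{STWZ23}.
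\end{proof}

For $1\leq a\leq\sigma$ we always write $b=\sigma-a$, and we let $D_a$ be the specialization of $\tilde D_a$. The classical partial trace formula $\tilde D_a\tilde D_a^*=(-1)^a\frac{[\ell]_\vv}{[\ell-a]_\vv}\jw_b$ shows that
\begin{equation}\label{eq:D}
D_a\text{ is a morphism }\E_{\sigma+a}\to\E_b,\qquad D_aD_a^*=0.
\end{equation}
The algebra $\End(\E_k)$ is local, so its radical is the kernel of $\Top$. For $k\leq3\ell-2$ it has dimension at most two by (b) and (c). Hence, for such $k$ and for $h\in\End(\E_k)$ with $\tau=\Top(h)$,
\begin{equation}\label{eq:inverse}
(h-\tau)^2=0,\qquad\text{and}\qquad h^{-1}=\tau^{-2}(2\tau-h)\text{ if }\tau\neq0.
\end{equation}

\subsection{The action on tensor space}
Let $V$ have basis $x,y$, of weights $1,-1$. We write tensors as monomials in $x$ and $y$. The usual faithful monoidal functor from $\TL$ to vector spaces is given by
\[
\cup_1=xy-q\,yx,\qquad\cap_1(xy)=-q^{-1},\quad\cap_1(yx)=1,\quad\cap_1(xx)=\cap_1(yy)=0,
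\]
see \cite{FK97} and \cite[Proposition 2.13]{STWZ23}. We identify morphisms with their linear maps. The character and dimension of an object are those of its image, and $h(x^n)=\Top(h)x^n$ for $h\in\End_{\TL}(n)$.

Let $\langle\,,\rangle$ be the symmetric bilinear form for which the monomials are orthonormal. Transposition is related to reflection by
\begin{equation}\label{eq:transpose}
f^*=(-q)^{(n-n')/2}f^{\tr}\qquad\text{for }f\colon n\to n'.
\end{equation}
Let $W_n\subset V^{\otimes n}$ be the common kernel of all caps on adjacent strands. Then $W_{m+n}\subset W_m\otimes W_n$. The space $W_n$ has the orthogonal basis
\begin{equation}\label{eq:norm}
w_{n,j}=\sum_uq^{-\inv(u)}u\quad(0\leq j\leq n),\qquad\langle w_{n,j},w_{n,j}\rangle=q^{-j(n-j)}\qb nj .
\end{equation}
Here $u$ runs over the monomials with $j$ letters $y$, and $\inv(u)$ counts the pairs in which a $y$ precedes an $x$.

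Every $\E_n$ is the identity on $W_n$. For $n\leq\sigma$ and $n=2\ell-1$ it is killed by caps, so it is the orthogonal projection onto $W_n$. For these $n$ we get
\begin{equation}\label{eq:JWvector}
\E_n(y^jx^{n-j})=\qb nj^{-1}w_{n,j},\qquad\E_n(x^{n-j}y^j)=q^{j(n-j)}\qb nj^{-1}w_{n,j}.
\end{equation}
Applying this with $n=\sigma$ and then capping off gives, for $0\leq j\leq b$,
\begin{equation}\label{eq:Dvector}
D_a(y^{a+j}x^{\sigma-j})=\varepsilon^{a+j}w_{b,j},\qquad
D_a(x^{\sigma-j}y^{a+j})=(-q)^{-a}q^{j(b-j)}\varepsilon^{j}w_{b,j}.
\end{equation}

\subsection{Splittings}

\begin{definition}
A \emph{splitting} of an object $e$ into objects $e_\alpha$ is a finite family of morphisms $\iota_\alpha\colon e_\alpha\to e$ and $\pi_\alpha\colon e\to e_\alpha$ with $\pi_\alpha\iota_{\alpha'}=\delta_{\alpha,\alpha'}e_\alpha$ and $\sum_\alpha\iota_\alpha\pi_\alpha=e$. It is \emph{symmetric} if $\pi_\alpha=\theta_\alpha^{-1}\iota_\alpha^*$ for scalars $\theta_\alpha\in\kk^\times$.
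\end{definition}

Given the first equation, the second is equivalent to $\sum_\alpha\dim e_\alpha=\dim e$. A splitting can be tensored with an object, and it can be refined by splitting its pieces. Both operations preserve symmetry, and the scalars $\theta$ multiply under refinement. All our splittings come from two building blocks.

\begin{definition}\label{def:blocks}
Let $e'$ and $e$ be objects.
\begin{enumerate}
\item[(a)] A \emph{single} of norm $\tau\in\kk^\times$ is a morphism $Y\colon e'\to e$ such that $\nu=\tau^{-1}Y^*Y-1$ squares to zero. It contributes
\[
(\iota,\pi)=\big(Y,\ \tau^{-1}(1-\nu)Y^*\big).
\]
Its \emph{symmetric variant}, for $p\neq2$, is $\iota=Y(1-\frac12\nu)$ with $\theta=\tau$.
\item[(b)] A \emph{hyperbolic pair} consists of morphisms $S,U\colon e'\to e$ with $U^*U=0$ and $U^*S=1$. It contributes
\[
(\iota_+,\pi_+)=(S,\ U^*),\qquad(\iota_-,\pi_-)=(U,\ S^*-S^*SU^*).
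\]
Its \emph{symmetric variant}, for $p\neq2$, is $\iota_\pm=S-\frac12US^*S\pm U$ with $\theta_\pm=\pm2$.
\end{enumerate}
In the symmetric variants, $\pi=\theta^{-1}\iota^*$.
\end{definition}

\begin{lemma}\label{lem:blocks}
Consider a collection of singles and hyperbolic pairs with target $e$, such that $f^*f'=0$ whenever $f$ and $f'$ belong to different members. Suppose that the dimensions of the sources, counted twice for a pair, add up to $\dim e$. Then the contributions form a splitting of $e$. For $p\neq2$ the symmetric variants form a symmetric splitting.
\end{lemma}

\begin{proof}
It suffices to check $\pi_\alpha\iota_{\alpha'}=\delta_{\alpha,\alpha'}$ within each member. For a single, use $\nu^*=\nu$ and $(1-\nu)(1+\nu)=(1-\frac12\nu)^2(1+\nu)=1$. For a pair, $S^*U=(U^*S)^*=1$ gives the four equations for the first variant. For the second, $S_0=S-\frac12US^*S$ satisfies $S_0^*S_0=0$ and $U^*S_0=1$. Thus $\iota_\pm^*\iota_\pm=\pm2$ and $\iota_\pm^*\iota_\mp=0$.
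\end{proof}

\section{Frobenius structure}\label{sec:frob}

In this section $\ell<\infty$. Put $q'=-(-q)^\ell\in\{\pm1\}$, and write $\TL'$, $V'$ and $\E'_n$ for the data attached to $(\kk,q')$. For this pair the role of $\ell$ is played by $p$, and $q''=q'$ if $p<\infty$.

\subsection{The Frobenius twist by cabling}
For a diagram $f$ of $\TL'$ let $f^{(\ell)}$ be the diagram of $\TL$ obtained by replacing each strand by $\ell$ parallel strands, and extend linearly. This respects $\otimes$ and $*$. It does not respect composition, and the next definition corrects that.

Call a morphism $g\colon\sigma+r\to\sigma+r'$ of $\TL$ \emph{anchored} if $g=(\E_\sigma\otimes1_{r'})g(\E_\sigma\otimes1_r)$. The objects $\E_n$ with $n\geq\sigma$ are anchored. So is every morphism between anchored objects, and so is $g\otimes h$ for anchored $g$ and arbitrary $h$.

\begin{definition}
The \emph{staircase} on $n\ell+\sigma$ strands is
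\[
\Sigma_n=J_1J_2\cdots J_n,\qquad J_i=1_{(i-1)\ell}\otimes\E_{2\ell-1}\otimes1_{(n-i)\ell},\qquad\Sigma_0=\E_\sigma.
\]
For $f\colon n\to n'$ in $\TL'$ and anchored $g\colon\sigma+r\to\sigma+r'$ we put
\[
f\act g=(\Sigma_{n'}\otimes1_{r'})\,(f^{(\ell)}\otimes g)\,(\Sigma_n^*\otimes1_r).
\]
We also set $1_0\act g=g$ when $g$ is not anchored.
\end{definition}

For example, for $\ell=2$, $n=n'=2$ and $r=r'=1$ we have
\[
f\act g=\;
\begin{tikzpicture}[xscale=0.5,yscale=0.42,baseline=-0.5ex,every node/.style={font=\scriptsize}]
\foreach \x in {0.5,1.5,2.5,3.5,4.5,5.5} \draw[thick] (\x,-3.8)--(\x,3.8);
\draw[thick,fill=white] (0.15,-0.55) rectangle (3.85,0.55);\node at (2,0) {$f^{(2)}$};
\draw[thick,fill=white] (4.15,-0.55) rectangle (5.85,0.55);\node at (5,0) {$g$};
\foreach \s in {1,-1}{
\draw[thick,fill=white] (2.15,\s*0.95) rectangle (4.85,\s*1.95);\node at (3.5,\s*1.45) {$\E_3$};
\draw[thick,fill=white] (0.15,\s*2.35) rectangle (2.85,\s*3.35);\node at (1.5,\s*2.85) {$\E_3$};}
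\end{tikzpicture}\;.
\]

\begin{theorem}\label{thm:cable}
For anchored $g,g'$, the morphism $f\act g$ is anchored and bilinear in $(f,g)$, and
\begin{gather*}
(f\act g)^*=f^*\act g^*,\qquad
(f\act g)\otimes h=f\act(g\otimes h),\qquad
(f\otimes f')\act g=f\act(f'\act g),\\
(f\act g)(f'\act g')=ff'\act gg'.
\end{gather*}
For objects $e$ and $g$, the object $e\act g$ has character $\chi_e(\vv^\ell)\chi_g(\vv)$.
\end{theorem}

\begin{proof}
The projector $\E_{2\ell-1}$ absorbs $\E_\sigma$ at both of its ends, and we have $\Sigma_{m+n}=(\Sigma_m\otimes1_{n\ell})(1_{m\ell}\otimes\Sigma_n)$. This gives everything except the composition rule and the character.

Define $\rho\colon W_\ell\to V'$ by $\rho(w_{\ell,0})=x$, $\rho(w_{\ell,\ell})=y$, and $\rho(w_{\ell,j})=0$ for $0<j<\ell$. We claim that
\begin{equation}\label{eq:coeff}
\langle\xi',f^{(\ell)}\xi\rangle=\langle\rho^{\otimes n'}\xi',\,f\rho^{\otimes n}\xi\rangle
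\qquad\text{for }\xi\in W_\ell^{\otimes n},\ \xi'\in W_\ell^{\otimes n'}.
\end{equation}
For a diagram $f$ and pure tensors, both sides are products over the arcs of $f$. So we may assume that $f$ is one arc. For a through strand the claim follows from \eqref{eq:norm} and \eqref{eq:lucas}. The cap $\cap_\ell$ pairs a monomial only with the one obtained by reversing it and exchanging $x$ and $y$, and this operation preserves $\inv$. Therefore
\[
\cap_\ell(w_{\ell,j}\otimes w_{\ell,\ell-j})=(-q)^{j-\ell}\langle w_{\ell,j},w_{\ell,j}\rangle .
\]
This is $-(q')^{-1}$ for $j=0$, is $1$ for $j=\ell$, and vanishes otherwise, as required. The case of a cup follows from \eqref{eq:transpose} and $(-q)^\ell=-q'$.

The map $\Sigma_n^*=\Sigma_n^{\tr}$ has image in $W_\ell^{\otimes n}\otimes W_\sigma$, because $W_{2\ell-1}\subset W_\ell\otimes W_\sigma$ and $J_{i+1},\dots,J_n$ do not touch the first $i\ell$ strands. So we can define
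\[
\phi_n=(\rho^{\otimes n}\otimes1_\sigma)\Sigma_n^*\colon V^{\otimes(n\ell+\sigma)}\to (V')^{\otimes n}\otimes V^{\otimes\sigma},
\]
and \eqref{eq:coeff} says that
\begin{equation}\label{eq:phi}
f\act g=(\phi_{n'}^{\tr}\otimes1_{r'})(f\otimes g)(\phi_n\otimes1_r).
\end{equation}
Since $\rho$ divides weights by $\ell$, both remaining claims follow once we know that
\begin{equation}\label{eq:phiphi}
\phi_n\phi_n^{\tr}=1\otimes\E_\sigma .
\end{equation}
This is clear for $n=0$. By \eqref{eq:phi} we have $\phi_1^{\tr}\phi_1=1_1\act\E_\sigma=\E_{2\ell-1}$, which has rank $2\ell$. Hence the image of $\phi_1$ is all of $V'\otimes W_\sigma$. Moreover $\phi_1\phi_1^{\tr}\phi_1=\phi_1\E_{2\ell-1}=\phi_1$. Thus $\phi_1\phi_1^{\tr}$ is a self-adjoint idempotent with image $V'\otimes W_\sigma$, which proves \eqref{eq:phiphi} for $n=1$. The general case follows by induction from $\phi_n=(1\otimes\phi_1)(\phi_{n-1}\otimes1_\ell)$ and $\phi_1(\E_\sigma\otimes1_\ell)=\phi_1$.
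\end{proof}

In particular, $-\act g$ sends splittings in $\TL'$ to splittings in $\TL$, and $e\act-$ preserves splittings in which all objects are anchored. Both operations preserve symmetry and the scalars $\theta$.

\subsection{Donkin's formula for projectors}

\begin{proposition}\label{prop:donkin}
For $\sigma\leq d\leq2\sigma$ and $N\geq0$ we have $\E_{d+\ell N}=\E'_N\act\E_d$.
\end{proposition}

\begin{proof}
Put $n=d+\ell N$ and $G_n=\E'_N\act\E_d$. By Theorem~\ref{thm:cable} and Proposition~\ref{prop:known}(b), the idempotents $G_n$ and $\E_n$ have the same character. So their images are isomorphic.

Next, $G_{n+1}$ absorbs $G_n\otimes1_1$. For $d<2\sigma$ this holds because $\E_{d+1}$ absorbs $\E_d\otimes1_1$. For $d=2\sigma$, the idempotent $G_{n+1}=\E'_{N+1}\act\E_\sigma$ absorbs $(\E'_N\otimes1_1)\act\E_\sigma=\E'_N\act\E_{2\ell-1}$, which in turn absorbs $\E'_N\act(\E_{2\sigma}\otimes1_1)=G_n\otimes1_1$.

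We now induct on $n\geq\sigma$. If the expansion of $n+1$ in Proposition~\ref{prop:known}(b) has only one non-zero term, let $e=1_n$. Otherwise let $e=\E_{n-r}\otimes1_r$ as in part (d). In that case $n-r\geq\sigma$, so $e=G_{n-r}\otimes1_r$ by induction. In both cases $\E_n$ and $G_n$ absorb $e$, and each Weyl factor of $\T(n)$ occurs once in $e$. By part (c) there are no non-zero morphisms in either direction between $\T(n)$ and $e-\E_n$, or between $\T(n)$ and $e-G_n$. Hence $(e-\E_n)G_n=0=\E_n(e-G_n)$, that is, $G_n=\E_nG_n=\E_n$.
\end{proof}

\subsection{Moving cables past strands}
Theorem~\ref{thm:cable} handles tensor factors to the right of $e\act g$. For factors on the left we use the crossing $\beta=q\cdot1_2+\cup_1\cap_1$. It is Kauffman's crossing multiplied by $q^{1/2}$, so no square root of $q$ is needed. Let $\beta_{m,n}$ be the product of $mn$ such crossings which takes the first $m$ strands past the next $n$.

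\begin{definition}
Let $e$ be an object of $\TL'$ on $n$ strands, let $z$ be an object of $\TL$ on $m$ strands, and let $g,g'$ be anchored objects. For $\pi\colon z\otimes g\to g'$ and $\iota\colon g'\to z\otimes g$ put
\[
\pi^{e}=(\Sigma_n\otimes1)(e^{(\ell)}\otimes\pi)(\beta_{m,n\ell}\otimes1)(1_m\otimes\Sigma_n^*\otimes1),
\qquad
\iota^{e}=\big((\iota^*)^{e}\big)^*.
\]
\end{definition}

\begin{lemma}\label{lem:slide}
If $(\iota_\alpha,\pi_\alpha)$ splits $z\otimes g$ into anchored objects $g_\alpha$, then $(\iota_\alpha^e,\pi_\alpha^e)$ splits $z\otimes(e\act g)$ into the objects $e\act g_\alpha$. Symmetry and the scalars $\theta_\alpha$ are preserved. Moreover, $\pi^e\iota^e=e\act\pi\iota$ for any $\iota$ with anchored source and $\pi$ with anchored target.
\end{lemma}

\begin{proof}
Caps slide through crossings up to powers of $q$, so $\beta_{1,\ell}$ maps $V\otimes W_\ell$ into $W_\ell\otimes V$. Let $B\colon V\otimes V'\to V'\otimes V$ exchange two letters, and multiply by $q^\ell=\pm1$ if they are equal. We claim that
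\[
(\rho\otimes1)\beta_{1,\ell}=B(1\otimes\rho)\qquad\text{on }V\otimes W_\ell.
\]
Indeed, $\rho$ reads off the coefficients of $x^\ell$ and $y^\ell$, and
\[
\beta(xx)=q\,xx,\quad\beta(yy)=q\,yy,\quad\beta(yx)=xy,\quad\beta(xy)=yx+(q-q^{-1})xy.
\]
The only relevant coefficient which involves a sum is that of $x^\ell y$ in $\beta_{1,\ell}(x\otimes w_{\ell,1})$. It equals $(q-q^{-1})\sum_{j=1}^\ell q^{2j-1-\ell}=(q-q^{-1})[\ell]=0$.

Applying the claim $mn$ times and using \eqref{eq:coeff}, we obtain
\[
\pi^e=(\phi_n^{\tr}\otimes1)(e\otimes\pi)(B_{m,n}\otimes1)(1_m\otimes\phi_n\otimes1).
\]
Here $B_{m,n}\colon V^{\otimes m}\otimes (V')^{\otimes n}\to (V')^{\otimes n}\otimes V^{\otimes m}$ exchanges the two factors and multiplies by a sign that depends only on their weights. By \eqref{eq:transpose}, applied twice,
\[
\iota^e=(1_m\otimes\phi_n^{\tr}\otimes1)(B_{m,n}^{\tr}\otimes1)(e\otimes\iota)(\phi_n\otimes1).
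\]
We have $B_{m,n}B_{m,n}^{\tr}=1$, and $B_{m,n}(z\otimes e)=(e\otimes z)B_{m,n}$ because $z$ and $e$ preserve weights. With \eqref{eq:phi} and \eqref{eq:phiphi}, this shows that $\pi^e$ and $\iota^e$ have the stated sources and targets, and that $\pi^e\iota^e=e\act\pi\iota$. All dimensions are multiplied by $\dim e$, so we obtain a splitting. Symmetry is preserved since $(\iota^e)^*=(\iota^*)^e$.
\end{proof}

\section{Monoidal structure}\label{sec:mon}

We first treat a product of two digits, according to how many of them are large, and then pass to arbitrary weights.

\subsection{Fusion rules for digits}
For $0\leq i\leq\min(m,n)$ and $k=m+n-2i$, define
\[
Y^i_{m,n}=(\E_m\otimes\E_n)(1_{m-i}\otimes\cup_i\otimes1_{n-i})\E_k,
\qquad
\vartheta^i_{m,n}=(-1)^i\qb{k+i+1}{i}\qb mi^{-1}\qb ni^{-1}.
\]
We use the scalar only when its denominator is non-zero. The classical evaluation of theta nets \cite[Chapter 6 and Section 9.10]{KL94} says that, over $\mathbb{Q}(\vv)$,
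\begin{equation}\label{eq:theta}
\Top\big((1\otimes\cap_i\otimes1)(\jw_m\otimes\jw_n)(1\otimes\cup_i\otimes1)\big)=(\vartheta^i_{m,n})_\vv .
\end{equation}
Below, a list of singles and hyperbolic pairs is said to \emph{split} an object if it satisfies the hypotheses of Lemma~\ref{lem:blocks}.

\begin{proposition}\label{prop:SS}
Let $m$ and $n$ be small. Then $\E_m\otimes\E_n$ is split by the singles $Y^i_{m,n}$, of norm $\vartheta^i_{m,n}$, for those $0\leq i\leq\min(m,n)$ which satisfy $k\geq\sigma$ or $k+i<\sigma$.
\end{proposition}

\begin{proof}
By \eqref{eq:theta}, $Y=Y^i_{m,n}$ satisfies $\Top(Y^*Y)=\vartheta^i_{m,n}$. This is a unit times $[k+2]\cdots[k+i+1]$. For the listed $i$, the arguments all lie strictly between $\ell$ and $2\ell$, or all strictly between $0$ and $\ell$. So $Y$ is a single by \eqref{eq:inverse}.

The Weyl factors of $\E_m\otimes\E_n$ are the $\Delta(k)$ with $0\leq i\leq\min(m,n)$, once each. We have $2(k+i)=k+m+n$ and $2\sigma-m-n\geq|m-n|$. Hence the omitted values of $k$ are exactly the numbers $2\sigma-k'$ with $k'>\sigma$ on the list. For such $k'$ the Weyl factors of $\T(k')$ are $\Delta(k')$ and $\Delta(2\sigma-k')$. So the listed $\T(k)$ partition the Weyl factors of $\E_m\otimes\E_n$. This gives the dimension count and, by Proposition~\ref{prop:known}(c), the orthogonality.
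\end{proof}

\begin{proposition}\label{prop:LS}
Let $\{m,n\}=\{\sigma+a,r\}$ with $1\leq a\leq\sigma$ and $0\leq r\leq\sigma$. For $0\leq i\leq r$ put $c=a+r-2i$, so that $k=\sigma+c$, and put $Y=Y^i_{m,n}$. Then $\E_m\otimes\E_n$ is split by the following morphisms with source $\E_k$.
\begin{enumerate}
\item[(a)] For each $i<a$ with $c\geq\ell$ or $c+i<\ell$, the single $Y$, of norm $\vartheta^i_{m,n}$.
\item[(b)] For each $i\geq a$ with $c\geq0$, the hyperbolic pair $(S,U)$ with $S=\eta^{-2}Y(2\eta-U^*Y)$, where $j=i-a$ and
\begin{align*}
U&=(D_a^*\otimes\E_r)Y^j_{b,r},&\eta&=\varepsilon^j\qb bj\vartheta^j_{b,r}&&\text{if }m=\sigma+a,\\
U&=(\E_r\otimes D_a^*)Y^j_{r,b},&\eta&=\varepsilon^i\qb bj\vartheta^j_{r,b}&&\text{if }n=\sigma+a.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Singles.} Let $i<a$. The second term of $\E_{\sigma+a}$ in Proposition~\ref{prop:known}(e) does not contribute to $\Top(Y^*Y)$, since the resulting morphism factors through $b+r<k$ strands. The binomial $\qb{\sigma+a}{i}$ is non-zero by \eqref{eq:lucas}. So $\Top(Y^*Y)=\vartheta^i_{m,n}$ by \eqref{eq:theta}. This is a unit times $[\ell+c+1]\cdots[\ell+c+i]$, where $c>0$ and $c+i<2\ell$. It is therefore non-zero under the condition in (a), and \eqref{eq:inverse} applies.

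\emph{Pairs.} Let $i\geq a$ and $c\geq0$. Then $j\leq\min(b,r)$ and $b+r-2j=k\geq\sigma$, so $\eta\neq0$ by Proposition~\ref{prop:SS}. We have $U^*U=0$ by \eqref{eq:D}. By \eqref{eq:inverse}, the equation $U^*S=1$ follows once we show that $\Top(U^*Y)=\eta$.

Suppose that $m=\sigma+a$. A diagram $k\to b+r$ with a cap kills $x^k$, and a diagram with a cup inside one of the two groups is killed by $\E_b\otimes\E_r$. Only one diagram remains, so
\[
(D_a\otimes\E_r)Y(x^k)=\zeta\,Y^j_{b,r}(x^k)
\]
for some $\zeta\in\kk$, and $\Top(U^*Y)=\zeta\vartheta^j_{b,r}$. To find $\zeta$ we compare the terms ending in $x^r$. This gives $(-q)^iD_a(x^{\sigma-j}y^{i})=\zeta(-q)^j\E_b(x^{b-j}y^j)$, so $\zeta=\varepsilon^j\qb bj$ by \eqref{eq:JWvector} and \eqref{eq:Dvector}. If $n=\sigma+a$, then we compare the terms beginning with $x^r$ instead. This gives $D_a(y^ix^{\sigma-j})=\zeta\,\E_b(y^jx^{b-j})$, so $\zeta=\varepsilon^i\qb bj$.

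\emph{Characters.} Put $\psi_c=(\vv^c+\vv^{-c})[\ell]_\vv$, and let $\chi_k$ be the character of $\T(k)$. The character of $\E_m\otimes\E_n$ is $\sum_{i=0}^r\psi_{a+r-2i}$. Proposition~\ref{prop:known}(b) gives
\[
\psi_0=2\chi_\sigma,\qquad
\psi_{\pm c}=\chi_{\sigma+c}\quad(0<c\leq\ell),\qquad
\psi_c+\psi_{2\ell-c}=\chi_{\sigma+c}\quad(\ell<c<2\ell).
\]
The indices $i\geq a$ are those with $|c|\leq r-a$. Together they contribute $2\chi_{\sigma+c}$ for each $c$ in (b). Among the indices $i<a$, those omitted from (a) have $2\ell-a-r\leq c<\ell$. Since $2\ell-a-r>|r-a|$, these values are exactly the $2\ell-c'$ with $c'>\ell$ in (a). So the indices $i<a$ contribute $\chi_{\sigma+c}$ for each $c$ in (a), which proves the dimension count.

Finally, the Weyl factors of $\T(\sigma+c)$ are $\Delta(\sigma\pm c)$ if $c<\ell$, and $\Delta(\sigma+c)$ and $\Delta(\sigma+2\ell-c)$ if $c\geq\ell$. As the values $2\ell-c$ with $c>\ell$ were omitted, different listed values of $c$ have no Weyl factor in common. This gives the orthogonality.
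\end{proof}

For two large digits, non-isomorphic summands can share Weyl factors. We reduce this case to the previous one by splitting off the three layers of the first factor.

\begin{proposition}\label{prop:LL}
Let $m=\sigma+a$ and $n$ be large. Put
\begin{align*}
Z&=(\E_m\otimes\E_n)(\E_{a-1}\otimes\E_{n+\ell}),\qquad U=D_a^*\otimes\E_n,\\
R&=(\E_m\otimes\E_n)(\cap_b\otimes1_{m+n})(1_b\otimes\E_{2\sigma}\otimes1_n)(1_{b+\sigma}\otimes\cup_\sigma\otimes1_{n-\sigma})(\E_b\otimes\E_n),\\
S&=(-1)^b\varepsilon^a[b+1]\,(1-ZZ^*)R .
\end{align*}
Then $\E_m\otimes\E_n$ is split by the single $Z$, of norm $1$ and with source $\E_{a-1}\otimes\E_{n+\ell}$, together with the hyperbolic pair $(S,U)$, with source $\E_b\otimes\E_n$.
\end{proposition}

\begin{proof}
The dimensions add up, since $\dim\E_{n+\ell}=2\dim\E_n$ and $2a+2(b+1)=2\ell=\dim\E_m$. Also $U^*U=0$ by \eqref{eq:D}. We will prove
\[
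U^*Z=0,\qquad Z^*Z=1,\qquad(-1)^b\varepsilon^a[b+1]\,U^*R=1 .
\]
These imply the remaining equations $Z^*S=0$ and $U^*S=1$.

\emph{The first equation.} Let $M=W_{a-1}\otimes W_\ell\subset V^{\otimes m}$. As $\E_{n+\ell}$ absorbs $\E_{2\ell-1}\otimes1$, the image of $\E_{a-1}\otimes\E_{n+\ell}$ lies in $M\otimes V^{\otimes n}$. A diagram $m\to b$ has at least $a$ caps, so one of them lies within the last $\ell$ strands. Hence $D_aM=0$, and $U^*Z=0$ follows.

\emph{The second equation.} By \eqref{eq:Dvector}, $D_a$ maps the image of $\E_m$ onto $W_b$. Its kernel on this image has dimension $2\ell-(b+1)=m+1$ and contains $W_m$, so it equals $W_m$. Since $D_a\E_mM=0$ and $W_m\subset M$, we get $\E_mM=W_m$. Thus we have an orthogonal decomposition
\[
M=W_m\oplus(1_m-\E_m)M.
\]
By \eqref{eq:norm} and \eqref{eq:lucas}, the form has rank $a\cdot2$ on $M$. It also has rank $2a$ on $W_m=W_{\ell+a-1}$. So it vanishes on the second summand, which means that $\langle\xi',\E_m\xi\rangle=\langle\xi',\xi\rangle$ for all $\xi,\xi'\in M$. We may therefore replace $\E_m$ by $1_m$ in $Z^*Z$, and obtain
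\[
Z^*Z=\E_{a-1}\otimes\big(\E_{n+\ell}(1_\ell\otimes\E_n)\E_{n+\ell}\big)
=\E_{a-1}\otimes\big(\E_{n+\ell}(1_1\act\E_n)\E_{n+\ell}\big)
=\E_{a-1}\otimes\E_{n+\ell}.
\]
Here we used that $\E_{n+\ell}$ absorbs $\Sigma_1\otimes1$, and then Proposition~\ref{prop:donkin}.

\emph{The third equation.} Consider $G=D_a(\cap_b\otimes1_m)(\E_b\otimes\E_{2\sigma})$. The space $\Hom(\E_b\otimes\E_{2\sigma},\E_b)\cong\Hom(\E_{2\sigma},\E_b\otimes\E_b)$ is one-dimensional, because $\Delta(0)$ is the only common Weyl factor of the last two objects. So $G=\mu\,\E_b\otimes D_\sigma$ for some $\mu\in\kk$. Straightening the zigzag formed by $D_\sigma$ and $\cup_\sigma$ gives $U^*R=\mu$.

To compute $\mu$ we close up the $b$ strands on the left. The closure of $\E_b$ is $(-1)^b[b+1]$, so
\[
(-1)^b[b+1]\,\mu\,D_\sigma=\Phi\,\E_{2\sigma},\qquad\text{where }\Phi=(\cap_b\otimes\cap_a)(1_b\otimes\E_\sigma\otimes1_a).
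\]
The only diagram $2\sigma\to0$ without a cap inside the first $\sigma$ strands is $\cap_\sigma$. Hence $\Phi(\E_\sigma\otimes1_\sigma)$ is a multiple of $D_\sigma$. On $y^\sigma x^\sigma$ the map $D_\sigma$ takes the value $1$, whereas \eqref{eq:JWvector} gives
\[
\Phi(y^\sigma x^\sigma)=\varepsilon^a(\cap_b\otimes\cap_a)(y^b\otimes w_{\sigma,a}\otimes x^a)=\varepsilon^a .
\]
As $\E_{2\sigma}$ absorbs $\E_\sigma\otimes1_\sigma$, we conclude that $\Phi\,\E_{2\sigma}=\varepsilon^aD_\sigma$. Thus $(-1)^b\varepsilon^a[b+1]\mu=1$.
\end{proof}

\subsection{Categorified fusion rules for arbitrary tensor products}
A \emph{word} is a finite sequence $\bn=(n_1,\dots,n_s)$ of positive integers. We put $|\bn|=\sum_tn_t$ and $\E_\bn=\E_{n_1}\otimes\dots\otimes\E_{n_s}$, and the empty word gives $1_0$.

\begin{definition}\label{def:move}
Let $d$ be a digit and let $n=d'+\ell N$ be in normal form. We split $\E_d\otimes\E_n$ in two steps.
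\begin{enumerate}
\item[(i)] Split $\E_d\otimes\E_{d'}$ into objects $1_\kappa\act\E_{d''}$, where $d''$ is a digit and $\kappa\in\{0,1,2\}$, as follows.

If $d$ or $d'$ is small, use Proposition~\ref{prop:SS} or~\ref{prop:LS}, and write $\E_k=1_1\act\E_{k-\ell}$ when $k>2\sigma$.

If $d=\sigma+a$ and $d'$ are large, use Proposition~\ref{prop:LL}. Then split the two copies of $\E_b\otimes\E_{d'}$ as in the previous case. Split the remaining piece $\E_{a-1}\otimes(1_1\act\E_{d'})$ by the previous case and Lemma~\ref{lem:slide} with $e=1_1$.
\item[(ii)] If $N>0$, apply Lemma~\ref{lem:slide} with $e=\E'_N$ to the splitting from (i).
\end{enumerate}
A member $\alpha$ of the resulting splitting is a \emph{move} for $(d,n)$. It has \emph{result} $d''$, \emph{carry} $\kappa$ and \emph{output} $\bo=(N,1,\dots,1)$, with $\kappa$ ones and with $N$ omitted if it is zero. Its morphisms are
\[
\iota_\alpha\colon\E'_{\bo}\act\E_{d''}\to\E_d\otimes\E_n,\qquad
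\pi_\alpha\colon\E_d\otimes\E_n\to\E'_{\bo}\act\E_{d''}.
\]
For $\ell=\infty$ only Proposition~\ref{prop:SS} is used, and all outputs are empty.
\end{definition}

In Propositions~\ref{prop:SS} and~\ref{prop:LS}, every listed $k$ is at least $\sigma$ as soon as $m$ or $n$ is. Consequently
\begin{equation}\label{eq:anchor}
d''\geq\sigma\quad\text{if }d\geq\sigma,\text{ or }n\geq\sigma,\text{ or }\bo\text{ is non-empty}.
\end{equation}
For the same reason all objects to which Lemma~\ref{lem:slide} is applied are anchored as required. Comparing highest weights in (i) gives
\begin{equation}\label{eq:carry}
d''+\ell\kappa\leq d+d'.
\end{equation}

\begin{definition}\label{def:tableau}
A \emph{row} for a non-empty word $\bn$ is a sequence $\lambda=(\alpha_1,\dots,\alpha_s)$ in which $\alpha_t$ is a move for $(d_{t-1},n_t)$. Here $d_0=0$, and $d_t$ is the result of $\alpha_t$. The \emph{result} of the row is $d_s$, and its \emph{output} is the concatenation $\bo_1\cdots\bo_s$ of the outputs of its moves. We put
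\begin{equation}\label{eq:row}
\iota_\lambda=I_1I_2\cdots I_s,\qquad
I_t=(\E'_{\bo_1\cdots\bo_{t-1}}\act\iota_{\alpha_t})\otimes\E_{(n_{t+1},\dots,n_s)}.
\end{equation}

A \emph{fusion tableau} for $\bn$ is a sequence of rows $\gamma=(\lambda_0,\dots,\lambda_j)$. The row $\lambda_0$ is a row for $\bn$ over $(\kk,q)$. For $i<j$ the output of $\lambda_i$ is non-empty, and $\lambda_{i+1}$ is a row for this output over $(\kk,q')$. The output of $\lambda_j$ is empty. If $k_i$ denotes the result of $\lambda_i$, then we put $k(\gamma)=\sum_ik_ip^{(i)}$ and
\begin{equation}\label{eq:tableau}
\iota_\gamma=\iota_{\lambda_0}\cdot\big(\iota_{\lambda_1}\act\E_{k_0}\big)\cdot\big((\iota_{\lambda_2}\act\E'_{k_1})\act\E_{k_0}\big)\cdots
\big((\cdots(\iota_{\lambda_j}\act\E'_{k_{j-1}})\cdots)\act\E_{k_0}\big).
\end{equation}
The morphisms $\pi_\lambda$ and $\pi_\gamma$ are given by the same products in reverse order, with $\pi$ in place of $\iota$.
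\end{definition}

We can now state the general categorified fusion rule.

\begin{theorem}\label{thm:main}
Let $(\kk,q)$ be arbitrary, let $\bn$ be a non-empty word, and let $\gamma,\gamma'$ run over the fusion tableaux for $\bn$.
\begin{enumerate}
\item[(a)] We have
\[
\E_{n_1}\otimes\dots\otimes\E_{n_s}=\sum_\gamma\iota_\gamma\pi_\gamma,
\qquad
\pi_\gamma\iota_{\gamma'}=\delta_{\gamma,\gamma'}\,\E_{k(\gamma)}.
\]
Thus the $\iota_\gamma\pi_\gamma$ are orthogonal primitive idempotents with images $\T(k(\gamma))$.
\item[(b)] Let $p\neq2$, and use the symmetric variants from Definition~\ref{def:blocks} throughout. Then
\[
\E_{n_1}\otimes\dots\otimes\E_{n_s}=\sum_\gamma\theta_\gamma^{-1}\,\iota_\gamma\iota_\gamma^*,
\qquad
\iota_\gamma^*\iota_{\gamma'}=\delta_{\gamma,\gamma'}\,\theta_\gamma\,\E_{k(\gamma)}.
\]
Here $\theta_\gamma$ is the product of the norms of the singles used in $\gamma$, times a factor $\pm2$ for each use of a member $\iota_\pm$ of a hyperbolic pair.
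\item[(c)] The row $\lambda_i$ occurs only if $p^{(i)}\leq|\bn|$. If $s=2$, then every row has at most four moves, and its carries add up to at most two.
\end{enumerate}
\end{theorem}

\begin{example}
Let $p=\ell=3$ and $q=1$, and take $\bn=(10,7)$, with normal forms $10=4+3\cdot2$ and $7=4+3\cdot1$. The first move of $\lambda_0$ is forced, with result $4$ and output $(2)$. For the second move, Proposition~\ref{prop:LL} splits $\E_4\otimes\E_4$ into two copies of $\E_4$ and $\E_1\otimes(1_1\act\E_4)$. Proposition~\ref{prop:LS} splits $\E_1\otimes\E_4$ into $\E_3$ and $\E_5=1_1\act\E_2$. So there are four choices for $\lambda_0$:
\[
\begin{array}{c|c|c|c}
\text{result}&\text{output}&\text{weights of the tableaux for the output}&k(\gamma)\\\hline
4&(2,1)&3&13\\
4&(2,1)&3&13\\
3&(2,1,1)&4,2,2&15,9,9\\
2&(2,1,1,1)&5,3,3,3&17,11,11,11
\end{array}
\]
The nine tableaux realize
\[
\T(10)\otimes\T(7)\cong\T(17)\oplus\T(15)\oplus\T(13)^{\oplus2}\oplus\T(11)^{\oplus3}\oplus\T(9)^{\oplus2}.
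\]
The dimensions are $18\cdot12=18+36+2\cdot36+3\cdot18+2\cdot18$.
\end{example}

\begin{remark}
The word $(m,1)$ is the situation of \cite[Theorem 4.8]{STWZ23}. Proposition~\ref{prop:LL} is then never needed, and Proposition~\ref{prop:LS} is needed only for $r\leq1$. For $r=i=1$ and $a>1$ it gives a single of norm $-[a]/[a-1]$, which is the scalar $\mathtt{g}_q(a-1)$ of that paper. For $r=i=a=1$ it gives a hyperbolic pair, which accounts for their summands of multiplicity two. Their tail length measures how far the carry travels.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that the rows split $\E_\bn$. Suppose that $\alpha_1,\dots,\alpha_{t-1}$ have been chosen, and put $e=\E'_{\bo_1\cdots\bo_{t-1}}$. By induction on $t$, the corresponding piece of $\E_\bn$ is
\[
(e\act\E_{d_{t-1}})\otimes\E_{(n_t,\dots,n_s)}
=\big(e\act(\E_{d_{t-1}}\otimes\E_{n_t})\big)\otimes\E_{(n_{t+1},\dots,n_s)}.
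\]
The moves for $(d_{t-1},n_t)$ split $\E_{d_{t-1}}\otimes\E_{n_t}$. If $e\neq1_0$, then all objects of this splitting are anchored by \eqref{eq:anchor}. So we may apply $e\act-$ and tensor with $\E_{(n_{t+1},\dots,n_s)}$. By Theorem~\ref{thm:cable} this splits the displayed object. The inclusions are the $I_t$, and the pieces are
\[
\big(e\act(\E'_{\bo_t}\act\E_{d_t})\big)\otimes\E_{(n_{t+1},\dots,n_s)}
=(\E'_{\bo_1\cdots\bo_t}\act\E_{d_t})\otimes\E_{(n_{t+1},\dots,n_s)}.
\]
After $s$ steps, the $(\iota_\lambda,\pi_\lambda)$ split $\E_\bn$ into the objects $\E'_{\bn'}\act\E_{k_0}$, where $\bn'$ is the output and $k_0$ the result of $\lambda$.

We now prove (a) by induction on $|\bn|$, for all $(\kk,q)$ at once. If $\bn'$ is empty, then the piece is $\E_{k_0}$ and the row is a tableau. Otherwise $\ell<\infty$, and $k_0\geq\sigma$ by \eqref{eq:anchor}. Summing \eqref{eq:carry} along the row gives $k_0+\ell|\bn'|\leq|\bn|$. By induction, the tableaux $\bar\gamma$ for $\bn'$ over $(\kk,q')$ split $\E'_{\bn'}$ into the $\E'_{k(\bar\gamma)}$. Applying $-\act\E_{k_0}$ splits our piece into the objects
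\[
\E'_{k(\bar\gamma)}\act\E_{k_0}=\E_{k_0+\ell k(\bar\gamma)},
\]
where we used Proposition~\ref{prop:donkin}. The composite inclusion is $\iota_\lambda(\iota_{\bar\gamma}\act\E_{k_0})$. It equals \eqref{eq:tableau} by the composition rule in Theorem~\ref{thm:cable}, and likewise for the projections. This proves (a).

The construction starts from Lemma~\ref{lem:blocks} and uses only refinement, tensoring with an object, the operations $e\act-$ and $-\act g$, and Lemma~\ref{lem:slide}. All of these preserve symmetry. Refinement multiplies the scalars $\theta$ and the others leave them unchanged. This proves (b).

The first claim of (c) follows by iterating $\ell|\bn'|\leq|\bn|$. For the second, suppose that a word consists of at most two arbitrary letters and at most two further letters equal to $1$. Let $K$ be the total carry of a row for it. If $K>0$, then the result of the row is at least $\sigma$, and summing \eqref{eq:carry} gives $\sigma+\ell K\leq4\sigma+2$. Thus $\ell K\leq3\ell-1$ and $K\leq2$. A letter $1$ has $N=0$, so the output is a word of the same kind, and the argument repeats over $(\kk,q')$.
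\end{proof}

The endomorphism algebras $\End(\E_\bn)$ are the modular valenced Temperley--Lieb algebras of \cite{Spe21}. For $\bn=(1,\dots,1)$ we get the Temperley--Lieb algebras themselves.

\begin{corollary}
The elements $\iota_\gamma\pi_{\gamma'}$ with $k(\gamma)=k(\gamma')$ are matrix units in $\End(\E_\bn)$, and they span a complement to the Jacobson radical.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}(a) identifies $\End(\E_\bn)$ with $\bigoplus_{\gamma,\gamma'}\Hom(\E_{k(\gamma')},\E_{k(\gamma)})$. The radical consists of the matrices with no invertible entry, and each $\End(\E_k)$ is local with residue field $\kk$.
\end{proof}

\subsection{Symmetry in characteristic two}
The hypothesis $p\neq2$ in Theorem~\ref{thm:main}(b) cannot be removed, even if we ask only for the idempotents to be invariant under reflection.

\begin{theorem}\label{thm:two}
Every $\E_m\otimes\E_n$ is a sum of orthogonal primitive idempotents fixed by $*$ if and only if $p\neq2$ or $\ell=\infty$.
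\end{theorem}

\begin{proof}
For $p\neq2$ use Theorem~\ref{thm:main}(b), and for $\ell=\infty$ use \eqref{eq:classical}.

Let $p=2$ and $\ell<\infty$. Take $\bn=(3\ell-1,2\ell-1)$ and $k=3\ell-2=2\sigma+\ell$. Every row for $\bn$ has output $(2,1)$, and exactly one row $\lambda$ has result $2\sigma$. Over $(\kk,q')$ the circle value is zero and $\E'_2=1_2$. Proposition~\ref{prop:LS} splits $\E'_2\otimes\E'_1=1_3$ into $\E'_3$ and two copies of $\E'_1$, the latter with inclusions $f_+=1_1\otimes\cup_1$ and $f_-=\cup_1\otimes1_1$. So there are exactly two tableaux $\gamma_\pm$ of weight $k$. With $Y=Y^0_{\sigma,\sigma}$, Lemma~\ref{lem:slide} and Theorem~\ref{thm:cable} give $\iota_\lambda^*\iota_\lambda=1_3\act Y^*Y$, and hence
\[
\iota_{\gamma_\pm}^*\iota_{\gamma_\pm}=f_\pm^*f_\pm\act Y^*Y=0 .
\]

For $f\colon\E_k\to\E_\bn$ put $Q(f)=\Top(f^*f)$. This is additive in $f$, because $p=2$ and $\Top(h^*)=\Top(h)$. Write $f=\sum_\gamma\iota_\gamma\pi_\gamma f$. For $\gamma=\gamma_\pm$ we have $Q(\iota_\gamma\pi_\gamma f)=0$ by the last display. For any other $\gamma$ it vanishes too, since an endomorphism of $\E_k$ which factors through a non-isomorphic indecomposable is not invertible. Hence $Q=0$.

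Suppose that a decomposition as in the statement exists. By the Krull--Schmidt property, one of its idempotents has the form $e=fg$ with $f\colon\E_k\to\E_\bn$, $g\colon\E_\bn\to\E_k$ and $gf=\E_k$. Then $f=ef=e^*f=g^*f^*f$, so $\E_k=(gg^*)(f^*f)$. This forces $Q(f)\neq0$, a contradiction.
\end{proof}

\end{document}
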